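# Rupture sets of maximal size for a semilinear elliptic problem with a strong singularity at $u=0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the zero set (the rupture set) of a solution of
$$u\ge 0,\qquad \Delta u=u^{-\gamma},\qquad \gamma>1,$$
can be in dimension $N\ge2$. Its Hausdorff dimension is known to be at most $N-2+\frac{2}{\gamma+1}$, and at most $N-2$ for stationary solutions.

We prove that the first bound is attained by continuous solutions of finite energy, for every $\gamma>1$ and every $N\ge 2$. More precisely, let $h(r)=r^{N-2+\frac2{\gamma+1}}\varphi(r)$ with $\varphi$ slowly varying. All rupture sets are $\mathcal H^h$-negligible if and only if $\int_0^1\varphi(r)^{-(\gamma+1)}\frac{dr}{r}=+\infty$.

The solutions are limits of solutions of Dirichlet problems in domains with many small holes. The radii of the holes are chosen by a fixed point argument, so that the singular term absorbs all the flux and no "strange term" is left in the limit.

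**Contents**

1. Introduction
2. Assumptions and notation
3. Definition of a solution and of its rupture set
4. Statement of the results
5. A priori estimates for a linear problem in $\Omega^n$
6. Choice of the holes, and the singular problem in $\Omega^n$
7. Proof of the Existence Theorem 4.1
8. Proof of Theorem 4.2 and of Corollary 4.3

## 1. Introduction

This paper is concerned with the zeros of the solutions of the strongly singular problem
$$\begin{cases}u\ge0&\text{in }\Omega,\\ \Delta u=\lambda F(x,u)&\text{in }\Omega,\\ u=1&\text{on }\partial\Omega.\end{cases}\tag{1.1}$$
Here $\lambda>0$, and $F(x,s)$ is comparable to $s^{-\gamma}$ with $\gamma>1$. The model equation is
$$\Delta u=u^{-\gamma}.\tag{1.2}$$
It describes an electrostatically deflected membrane when $\gamma=2$ (see [EGG]), and a thin film under van der Waals forces when $\gamma=3$ (see [JL]). The set $\{u=0\}$, where the membrane touches the ground plate or the film breaks, is the *rupture set*. Throughout we write
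$$\alpha=\frac2{\gamma+1}\in\,]0,1[.$$
The function $\alpha^{-\alpha}(x_1^2+x_2^2)^{\alpha/2}$ solves (1.2) in $\mathbb R^N$, and its rupture set has dimension $N-2$.

The size of the rupture set was first estimated by H. Jiang and F. Lin [JL], who bounded its dimension by $N-2+\frac4{\gamma+2}$; see also Z. Guo and J. Wei [GW]. The work of L. Dupaigne, A. C. Ponce and A. Porretta [DPP] and of J. Dávila and A. C. Ponce [DP] lowered the bound to $N-2+\alpha$. By [DP], the rupture set is $\mathcal H^{N-2+\alpha}$-negligible.

Much more is known for *stationary* solutions, which are also critical points of the energy under deformations of the domain. J. Dávila, K. Wang and J. Wei [DWW] proved that the rupture set of a $C^{0,\alpha}$ stationary solution has dimension at most $N-2$, and is discrete when $N=2$. W. Wang and Z. Zhang [WZ] proved its rectifiability.

This leaves a gap between $N-2$ and $N-2+\alpha$. The bound of [DP] holds for $-\Delta u+u^{-\gamma}=f$ with any $f\in L^1$. In that class one can choose $u$ first and read $f$ off the equation, but this says nothing when $f=0$ or when $f$ is bounded. As far as we know, no solution of (1.2) with a rupture set of dimension larger than $N-2$ was known, and it was open whether stationarity is needed in [DWW].

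We close this gap. For every $\gamma>1$ and $N\ge2$, equation (1.2) has continuous solutions of finite energy whose rupture set has dimension exactly $N-2+\alpha$. In the plane such solutions of (1.1) exist in every bounded open set, for every small $\lambda$. We also find the exact threshold at a finer scale. For the gauge $r^{N-2+\alpha}|\log r|^\theta$, all rupture sets are negligible if and only if $\theta\le\frac1{\gamma+1}$. The "if" part improves [DP].

One step of the proof uses a cut-off from the paper [GMM] by D. Giachetti, P. J. Martínez-Aparicio and F. Murat, on the homogenization of $-\operatorname{div}A(x)Du=F(x,u)$ in domains with many small holes. That paper combines two tools. The first is the capacitary function of the holes, as in D. Cioranescu and F. Murat [CM]. The second is a cut-off $Z_\delta(u)$, taken from [GMM2], which isolates what happens near the level $u=0$. In [GMM] the holes and the singularity turn out not to interact: the holes leave a strange term and $F$ is unchanged.

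We use this cut-off and an analogous capacitary function, with the opposite sign of the singular term, for holes which do interact with it. The holes lie on nested rings. The capacitary function of one ring shows that the value of $u$ is divided by about $m$ when one passes from a ring to any of its $m$ sub-rings, whatever their precise radii. We can therefore choose the radii by a fixed point argument, so that $u$ is a prescribed function of the distance to the holes. In the limit the holes shrink to a Cantor set, which might carry a measure, the analogue of the strange term. The cut-off $Z_\delta(u)$ shows that this measure is zero.

Three other ideas should be credited.

- The screening effect of a ring of small discs is classical; see [CHT].
- G. David, C. Jeznach and A. Julia [DJJ] adjusted a planar Cantor set at every generation so that its Green function is comparable to a power of the distance. Their construction is linear and concerns small dimensions, whereas we need every dimension below $1$.
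- The link between rupture sets and removable singularities is due to [DP].

We do not treat $\gamma\le1$. When $N\ge3$ our examples are cylindrical, and we do not solve (1.1) with prescribed boundary values in a general domain.

Section 2 contains the assumptions and describes the perforated domains. Section 3 defines solutions and Section 4 states the results. Section 5 gives the estimates on one ring, and Section 6 the choice of the radii. The theorems are proved in Sections 7 and 8.

## 2. Assumptions and notation

### 2.1. Notation

We write $B(x,r)$ for an open ball and $B_r=B(0,r)$, and we identify $\mathbb R^2$ with $\mathbb C$. The notation $X\simeq Y$ means $C^{-1}Y\le X\le CY$. The measure $\mathcal H^h$ is the Hausdorff measure defined with coverings by balls, a ball of radius $r$ having weight $h(r)$. As in [GMM], for $\delta>0$ we set
$$Z_\delta(s)=1\ \text{ on }[0,\delta],\qquad Z_\delta(s)=2-s/\delta\ \text{ on }[\delta,2\delta],\qquad Z_\delta(s)=0\ \text{ on }[2\delta,+\infty[.$$

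We use the maximum principle, Harnack's inequality and interior estimates as in [GT]. We also use two facts about a continuous subharmonic function $u$ in a disc centred at $x$ (see [R]). First, $\max_{\partial B(x,t)}u$ is a nondecreasing convex function of $\log t$. Second, the mean $A(t)$ of $u$ on $\partial B(x,t)$ satisfies Jensen's formula
$$A(t_2)-A(t_1)=\frac1{2\pi}\int_{t_1}^{t_2}\Delta u\big(B(x,t)\big)\,\frac{dt}t.\tag{2.1}$$

### 2.2. The function $F(x,s)$ and the gauges

In problem (1.1), $\Omega$ is a nonempty bounded open subset of $\mathbb R^2$, with no regularity. The function $F(x,s)$ is measurable in $x$ and continuous in $s\in\,]0,1]$. For some $\Lambda\ge1$ it satisfies
$$\Lambda^{-1}s^{-\gamma}\le F(x,s)\le\Lambda s^{-\gamma}\quad\text{a.e. }x\in\Omega,\ \forall s\in\,]0,1],\qquad F(x,0)=+\infty.\tag{2.2}$$
No monotonicity is assumed. For instance, $F=(2+\sin\frac1s)s^{-\gamma}$ is allowed.

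We call a continuous function $\varphi:\,]0,+\infty[\,\to\,]0,+\infty[$ *slowly varying* if for every $\eta>0$ there is $C_\eta$ such that
$$\varphi(r)\le C_\eta\max\{r/t,\,t/r\}^\eta\,\varphi(t)\qquad\forall r,t>0.\tag{2.3}$$
An example is $(1+\log^+\frac1r)^\theta$, for any real $\theta$. The function $\omega(r)=r^\alpha\varphi(r)$ then satisfies
$$\omega(r)\le C(r/t)^{\alpha/2}\,\omega(t)\quad\text{for }r\le t,\tag{2.4}$$
and $\omega(r)\simeq\omega(t)$ holds if and only if $r\simeq t$. For $0\le r\le1$ we set
$$J_\varphi(r)=\int_r^1\varphi(t)^{-(\gamma+1)}\,\frac{dt}t.$$

### 2.3. The perforated domains $\Omega^n$

In this subsection and in Sections 5–7 we assume that
$$\overline B_{10}\subset\Omega\subset B_L\quad\text{for some }L.\tag{2.5}$$
A translation and a dilation reduce the general case to this one. They multiply $\lambda$ by a constant and, by (2.3), only change the constants in Theorem 4.1.

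Fix exponents $\beta_1,\beta_2$ with
$$1<\beta_1<1/\alpha<\beta_2 .$$
Let $m\ge4$ be an integer with $m^{\beta_1-1}\ge10$, and let $\zeta_j=e^{2\pi ij/m}$ for $1\le j\le m$. We denote by $Q$ a finite word in the letters $1,\dots,m$, by $|Q|$ its length, and by $Qj$ the word $Q$ followed by $j$.

Fix $n\ge1$. Let $\mathcal P_n$ be the compact convex set of families $\rho=(\rho_Q)_{1\le|Q|\le n}$ with
$$m^{-\beta_2}\le\rho_Q\le m^{-\beta_1}.\tag{2.6}$$
Each $\rho\in\mathcal P_n$ defines centres and radii by
$$a_\emptyset=0,\quad R_\emptyset=1,\qquad a_{Qj}=a_Q+R_Q\zeta_j,\quad R_{Qj}=\rho_{Qj}R_Q.$$
The holes and the perforated domain are
$$T_Q=\overline B(a_Q,R_Q)\quad(|Q|=n),\qquad \Omega^n=\Omega\setminus\bigcup_{|Q|=n}T_Q .$$
We say that $T_P$ *descends from* $Q$ if the word $P$ begins with $Q$.

Since $|\zeta_i-\zeta_j|\ge4/m$ for $i\ne j$, the $m$ discs $B(a_{Qj},R_Q/m)$ are pairwise disjoint. Moreover
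$$B(a_{Qj},10R_{Qj})\subset B(a_{Qj},R_Q/m)\subset B(a_Q,\tfrac54R_Q).\tag{2.7}$$
By induction on the length of the words, it follows that
$$\begin{cases}\text{the holes descending from }Q\text{ lie in }\overline B(a_Q,\frac54R_Q),\\ \text{no other hole meets }B(a_Q,10R_Q).\end{cases}\tag{2.8}$$

Let $d_n(x)$ be the distance from $x$ to the set of centres of the holes. It is bounded from below on $\Omega^n$ by a positive constant. For $|Q|<n$ set
$$G_Q=\overline B(a_Q,2R_Q)\setminus\bigcup_jB(a_{Qj},2R_{Qj}).$$
These sets cover $\overline B_2\setminus\bigcup_{|Q|=n}B(a_Q,2R_Q)$. By (2.8),
$$\tfrac14m^{-\beta_2}R_Q\le d_n\le4R_Q\quad\text{in }\ \overline B(a_Q,2R_Q)\setminus\bigcup_jB(a_{Qj},\tfrac32R_{Qj}),\tag{2.9}$$
and in particular in $G_Q$.

## 3. Definition of a solution and of its rupture set

**Definition 3.1.** A *solution of* (1.1) is a function $u$ such that
$$\begin{cases}0\le u\le1,\quad u-1\in H^1_0(\Omega),\quad F(x,u)\in L^1(\Omega),\\[1mm] \displaystyle\int_\Omega Du\,D\phi+\lambda\int_\Omega F(x,u)\,\phi=0\quad\forall\phi\in\mathcal D(\Omega).\end{cases}\tag{3.1}$$
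A *finite energy solution of* (1.2) in a bounded open set $\mathcal O\subset\mathbb R^N$ is a nonnegative $u\in H^1(\mathcal O)$ such that $u^{-\gamma}\in L^1(\mathcal O)$ and (1.2) holds in $\mathcal D'(\mathcal O)$.

**Definition 3.2.** The *rupture set* of a nonnegative $u\in L^1_{\rm loc}(\mathcal O)$ is
$$\Sigma(u)=\Big\{x\in\mathcal O:\ \lim_{r\to0}\frac1{|B_r|}\int_{B(x,r)}u=0\Big\}.$$
When $u$ is continuous, $\Sigma(u)=\{u=0\}$.

**Remark 3.3.** The test functions in Definition 3.1 need not vanish on $\Sigma(u)$, so no measure is allowed there. Since $u^{1-\gamma}\le1+u^{-\gamma}$, both terms of the energy $\int\frac12|Du|^2-\frac1{\gamma-1}u^{1-\gamma}$ are finite.

## 4. Statement of the results

**Theorem 4.1 (Existence).** *Let $\gamma>1$, and let $\Omega$ and $F$ be as in Subsection 2.2. Let $\psi$ be slowly varying, with*
$$\inf\psi>0,\qquad J_\psi(0)=+\infty,$$
*and set $\omega(r)=r^\alpha\psi(r)$. There exist $\lambda_0>0$ and $C$, depending only on $\gamma,\Lambda,\Omega,\psi$, with the following property.*

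*For every $\lambda\in\,]0,\lambda_0]$ there exist a compact set $K\subset\Omega$, a probability measure $\sigma$ on $K$, and a continuous solution $u$ of (1.1) such that $\Sigma(u)=K$ and*
$$C^{-1}\omega(\operatorname{dist}(x,K))\le u(x)\le C\,\omega(\operatorname{dist}(x,K))\qquad\forall x\in\Omega\setminus K,\tag{4.1}$$
$$\sigma(B(x,r))\le C\,\omega(r)\,e^{C\lambda J_\psi(r)}\qquad\forall x\in K,\ 0<r\le1.\tag{4.2}$$
*If $\psi\equiv1$, then $u\in C^{0,\alpha}_{\rm loc}(\Omega)$.*

**Theorem 4.2 (Exact size of rupture sets).** *Let $\gamma>1$ and $N\ge2$. Let $\varphi$ be slowly varying and $h(r)=r^{N-2+\alpha}\varphi(r)$.*

*i) Assume that $J_\varphi(0)=+\infty$. Let $\mathcal O\subset\mathbb R^N$ be open, and let $u\in L^1_{\rm loc}(\mathcal O)$ be nonnegative. If $u^{-\gamma}\in L^1_{\rm loc}(\mathcal O)$ and $\Delta u$ is a Radon measure, then $\mathcal H^h(\Sigma(u))=0$.*

*ii) Assume that $J_\varphi(0)<+\infty$. Then (1.2) has a continuous finite energy solution in the unit ball of $\mathbb R^N$ with $\mathcal H^h(\Sigma(u))=+\infty$. When $N=2$, problem (1.1) has a continuous solution with this property for all $\Omega$ and $F$ as in Subsection 2.2 and all sufficiently small $\lambda$.*

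**Corollary 4.3.** *Let $\gamma>1$ and $N\ge2$. In the unit ball of $\mathbb R^N$, equation (1.2) has:*

*i) a continuous finite energy solution whose rupture set has Hausdorff dimension exactly $N-2+\frac2{\gamma+1}$;*

*ii) for every $\theta<\alpha$, a finite energy solution of class $C^{0,\alpha}_{\rm loc}$ whose rupture set has dimension at least $N-2+\theta$.*

**Remark 4.4.** By ii), the stationarity assumption in [DWW] cannot be removed, even for solutions with the Hölder regularity assumed there.

**Remark 4.5.** Theorem 4.1 also gives local solutions of $-\Delta u+u^{-\gamma}=f$ in the plane, for any bounded $f$. Choose $b>0$ with $b^\gamma\|f\|_\infty\le\frac12$ and write $u(x_0+ty)=b\,v(y)$ for $y\in B_1$. The equation for $v$ is that of (1.1), with
$$F(y,s)=s^{-\gamma}-b^\gamma f(x_0+ty),\qquad \lambda=t^2b^{-\gamma-1}.$$
Here (2.2) holds with $\Lambda=2$, and $\lambda\le\lambda_0$ for small $t$.

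## 5. A priori estimates for a linear problem in $\Omega^n$

Let $\rho\in\mathcal P_n$ and $0<\varepsilon\le1$. Let $q$ be a measurable function with
$$0\le q\le\varepsilon\,d_n^{-2}\quad\text{in }\Omega^n.\tag{5.1}$$
Fix a smooth function $\chi$ with values in $[0,1]$, equal to $0$ in $B_{3/2}$ and to $1$ outside $B_2$. We consider the problem
$$u-\chi\in H^1_0(\Omega^n),\qquad \Delta u=q\,u\quad\text{in }\Omega^n,\tag{5.2}$$
and we extend its unique solution by $0$ in the holes.

The maximum principle gives $0\le u\le1$. Since the holes are disjoint discs, $u$ is continuous in $\Omega$. It is subharmonic in $\Omega^n$, nonnegative, and zero on the holes, so it is subharmonic in $\Omega$.

The function $u$ minimizes $\int_{\Omega^n}|Du|^2+qu^2$, and $q\le16$ outside $B_{3/2}$. Comparison with $\chi$ gives
$$\|u\|_{H^1(\Omega)}\le C(\Omega).\tag{5.3}$$
We set
$$M_Q(t)=\max\{u(x):|x-a_Q|=tR_Q\},\qquad s_Q=M_Q(2).$$

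**Proposition 5.1.** *There exist $c_0\in\,]0,1[$ and $C_0$ depending only on $\beta_1,\beta_2$, and $m_0$ depending only on $\beta_1,\beta_2,L$, with the following property. Let $m\ge m_0$ and $\varepsilon=\frac1{16}c_0\,m^{-2\beta_2-1}$. Then, for every $n$, every $\rho\in\mathcal P_n$, every $q$ satisfying (5.1) and every word with $|Q|<n$,*
$$u\ge\frac{\log(4/3)}{2\log L}\quad\text{in }\Omega\setminus B_2,\tag{5.4}$$
$$\frac{c_0}m\,s_Q\le u\le s_Q\quad\text{in }G_Q,\tag{5.5}$$
$$\frac{c_0}m\,s_Q\le s_{Qj}\le\frac{C_0}m\,s_Q\quad(1\le j\le m).\tag{5.6}$$

It is essential that $c_0$ and $C_0$ do not depend on $m$. Note that (5.4) and (5.6) imply $s_Q>0$ for every $Q$.

**Proof.** We take $m$ larger finitely many times, depending only on $\beta_1,\beta_2,L$.

**First step.** We prove (5.4). In $\Omega\setminus\overline B_{3/2}$ we have $\Delta u\le16\varepsilon$, so $u+4\varepsilon(L^2-|x|^2)$ is superharmonic there. By the weak maximum principle it is at least $\log(2|x|/3)/\log L$. This gives (5.4) when $m$ is large, since $\varepsilon$ is then small.

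**Second step.** The capacitary function of a ring is, up to an additive constant,
$$w(x)=\frac1m\log|x^m-1|.$$
It is harmonic away from the points $\zeta_j$.

If $|y|=t\le1/m$, then $|(1+y)^m-1-my|\le e^{mt}-1-mt\le\frac34mt$. Hence
$$\log(mt/4)\le m\,w(x)\le\log(2mt)\qquad\text{if }|x-\zeta_j|=t\le1/m.\tag{5.7}$$
We also have
$$\big|w(x)-\log|x|\big|\le1/m\qquad\text{if }|x|\ge2.\tag{5.8}$$

When we work with a word $Q$ below, we translate and dilate so that $a_Q=0$ and $R_Q=1$. This preserves (5.1). We then write $\rho_j=\rho_{Qj}$, and we have $a_{Qj}=\zeta_j$ and $R_{Qj}=\rho_j$.

**Third step.** We prove by downward induction on $|Q|$ that
$$M_Q(2)\le\tfrac34M_Q(4),\tag{5.9}$$
and at the same time that, for $|Q|<n$,
$$S:=\max_js_{Qj}\le\frac{12\beta_2}{(\beta_1-1)\,m}\,M_Q(4).\tag{5.10}$$

If $|Q|=n$, then $M_Q(1)=0$, and convexity in $\log t$ gives $M_Q(2)\le\frac12M_Q(4)$.

Let $|Q|<n$, and assume (5.9) for the words $Qj$. By convexity,
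$$M_{Qj}(t)\ge s_{Qj}\big(1+\tfrac13\log_2(t/2)\big)\qquad\text{for }4\le t\le 1/(m\rho_j).$$
Taking $t=1/(m\rho_j)\ge m^{\beta_1-1}$, we obtain
$$s_{Qj}\le\frac3{(\beta_1-1)\log m}\ \max_{|x-\zeta_j|=1/m}u.\tag{5.11}$$

Set $w_+=w+\beta_2\frac{\log m}m$. By (2.6) and (5.7), $w_+\ge0$ on the circles $|x-\zeta_j|=2\rho_j$. By (5.8), $w_+\ge\log4$ on $|x|=4$. Since $u$ is subharmonic,
$$u\le S+\frac{M_Q(4)}{\log4}\,w_+\qquad\text{in }B_4\setminus\bigcup_jB(\zeta_j,2\rho_j).\tag{5.12}$$
On $|x-\zeta_j|=1/m$, (5.7) gives $w_+\le2\beta_2\frac{\log m}m$. Thus (5.11) and (5.12) yield
$$S\le\frac{3S}{(\beta_1-1)\log m}+\frac{6\beta_2}{(\beta_1-1)\,m}M_Q(4),$$
which is (5.10) for large $m$.

Finally, use (5.12) on $|x|=2$, together with (5.8) and (5.10). This gives
$$M_Q(2)\le\Big(\frac12+O\Big(\frac{\log m}m\Big)\Big)M_Q(4),$$
and (5.9) follows for large $m$.

**Fourth step.** By (2.8), the annulus $\frac32<|x|<8$ meets no hole, and $d_n\ge\frac14$ there. So $0\le q\le16$ in this annulus. Harnack's inequality gives an absolute constant $C_H\ge1$ such that
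$$s_Q\le M_Q(4)\le C_H\min_{|x|=2}u.\tag{5.13}$$
Together with (5.10), this proves the upper bound in (5.6), with $C_0=12\beta_2C_H/(\beta_1-1)$. The upper bound in (5.5) is the maximum principle.

**Fifth step.** We prove the lower bounds, with
$$c_0=\frac{(\beta_1-1)\log(4/3)}{4\beta_2C_H}.$$
Let $G=B_2\setminus\bigcup_j\overline B(\zeta_j,\frac32\rho_j)$. By (2.9), (5.1) and the choice of $\varepsilon$,
$$\Delta u\le16\,\varepsilon\, m^{2\beta_2}s_Q=\frac{c_0}m s_Q\quad\text{in }G.$$
Therefore the function
$$\tilde u=u+\frac{c_0s_Q}{4m}(4-|x|^2)$$
is nonnegative and superharmonic in $G$, and $u\le \tilde u\le u+c_0s_Q/m$.

Set $w_-=w+\frac1m\big((\beta_1-1)\log m-2\big)$. By (2.6) and (5.7), $w_-\le0$ on the circles $|x-\zeta_j|=\frac32\rho_j$. By (5.8), $w_-\le1$ on $|x|=2$ for large $m$. Hence (5.13) and the minimum principle give $\tilde u\ge s_Qw_-/C_H$ in $G$. Using (5.7) again, we get for large $m$
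$$\tilde u\ge\frac{s_Q}{C_H}\,\frac{(\beta_1-1)\log m}{2m}\qquad\text{on }|x-\zeta_j|=1/m.$$

Now consider the annulus $\frac32\rho_j<|x-\zeta_j|<\frac1m$, which is contained in $G$. The logarithm of the ratio of its radii is at most $\beta_2\log m$. Comparison with a multiple of $\log\big(|x-\zeta_j|/(\frac32\rho_j)\big)$ gives
$$\tilde u\ge\frac{s_Q}{C_H}\,\frac{(\beta_1-1)\log m}{2m}\,\frac{\log(4/3)}{\beta_2\log m}=\frac{2c_0}m\,s_Q\qquad\text{on }|x-\zeta_j|=2\rho_j.$$
The same bound holds on $|x|=2$ by (5.13), hence in all of $G_Q$ by the minimum principle. So $u\ge c_0s_Q/m$ in $G_Q$. This is the lower bound in (5.5), and it contains the lower bound in (5.6). ∎

## 6. Choice of the holes, and the singular problem in $\Omega^n$

Let $\psi$ and $\omega$ be as in Theorem 4.1. Choose $\eta>0$ such that
$$\alpha\beta_1\le1-2\beta_2\eta,\qquad 1+2\beta_2\eta\le\alpha\beta_2.\tag{6.1}$$
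Let $C_\eta$ be the constant of (2.3) for $\psi$. We fix once and for all $m\ge m_0$ with
$$m^{\beta_2\eta}\ge C_\eta\max\{C_0,1/c_0\},\tag{6.2}$$
and we take $\varepsilon$ as in Proposition 5.1.

In Sections 6 and 7, the constants $C$ and the constants in $\simeq$ depend only on $\gamma,\Lambda,\Omega,\psi$ and on these choices. They do not depend on $n$, $Q$ or $\lambda$.

**Proposition 6.1.** *There exists $\lambda_1\in\,]0,1]$ with the following property. For every $\lambda\in\,]0,\lambda_1]$ and every $n\ge1$, there exist $\rho^n\in\mathcal P_n$ and a function $u^n$ satisfying $0\le u^n\le1$, $u^n-1\in H^1_0(\Omega)$ and (5.3), such that*
$$\Delta u^n=\lambda F(x,u^n)\quad\text{and}\quad u^n\simeq\omega(d_n)\qquad\text{in }\ U^n=\Omega\setminus\bigcup_{|Q|=n}\overline B(a_Q,2R_Q).\tag{6.3}$$

**Proof.**

**First step.** We define a map on the closed convex set
$$X=\mathcal P_n\times\{v\in L^2(\Omega):0\le v\le1\}.$$
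Given $(\rho,v)\in X$, set
$$q=\min\Big\{\lambda\frac{F(x,v)}v,\ \varepsilon\,d_n^{-2}\Big\}\quad\text{in }\Omega^n,\tag{6.4}$$
where $F(x,0)/0=+\infty$. Let $u$ solve (5.2), and define new ratios by
$$\rho'_{Qj}=\Big(\frac{s_{Qj}}{s_Q}\,\frac{\psi(R_Q)}{\psi(R_{Qj})}\Big)^{1/\alpha}.\tag{6.5}$$

By (2.3) and (2.6), the quotient $\psi(R_Q)/\psi(R_{Qj})$ and its inverse are at most $C_\eta m^{\beta_2\eta}$. By (5.6) and (6.2), the quantity in parentheses in (6.5) therefore lies between $m^{-1-2\beta_2\eta}$ and $m^{-1+2\beta_2\eta}$. By (6.1), $\rho'\in\mathcal P_n$. Thus $(\rho,v)\mapsto(\rho',u)$ maps $X$ into itself. Its range is relatively compact by (5.3) and Rellich's theorem.

**Second step.** We check that this map is continuous. Let $(\rho_i,v_i)\to(\rho,v)$ in $X$, and let $q_i,u_i$ be the corresponding functions. Along a subsequence, $v_i\to v$ a.e., and $u_i\to\bar u$ weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$.

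The holes converge to those of $\rho$, so $\bar u=0$ a.e. in the latter. These are finitely many disjoint closed discs, and $\bar u-1\in H^1_0(\Omega)$. Hence $\bar u-\chi\in H^1_0(\Omega^n)$, where $\Omega^n$ is the domain defined by $\rho$.

By (2.2), the function $s\mapsto F(x,s)/s$ is continuous from $[0,1]$ to $]0,+\infty]$. So $q_i\to q$ a.e. and boundedly on every compact subset of $\Omega^n$. Therefore $\bar u$ is the solution $u$ of (5.2).

By interior estimates, $u_i\to u$ uniformly on compact subsets of $\Omega^n$. The circles $|x-a_Q|=2R_Q$ lie in $\Omega^n$, so all the numbers $s_Q$ converge. Since the limit does not depend on the subsequence, the map is continuous.

**Third step.** Schauder's theorem gives a fixed point $(\rho^n,u^n)$. For this point, (6.5) says that $s_{Qj}/\omega(R_{Qj})=s_Q/\omega(R_Q)$. By (5.4), $s_\emptyset\simeq1$. Hence
$$s_Q\simeq\omega(R_Q)\qquad\text{for all }|Q|\le n.$$
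By (5.5) and (2.9), $u^n\simeq\omega(d_n)$ in every $G_Q$. By (5.4), the same holds in $\Omega\setminus B_2$, where $d_n\simeq1$. This proves the estimate in (6.3).

Since $\alpha(\gamma+1)=2$, we have
$$\omega(r)^{-(\gamma+1)}=r^{-2}\psi(r)^{-(\gamma+1)}.\tag{6.6}$$
As $\inf\psi>0$, it follows that $F(x,u^n)/u^n\le C\,d_n^{-2}$ in $U^n$. If $C\lambda_1\le\varepsilon$, the minimum in (6.4) is given in $U^n$ by its first argument. This proves the equation in (6.3). ∎

## 7. Proof of the Existence Theorem 4.1

We fix $\lambda\in\,]0,\lambda_1]$.

**First step.** We define $K$ and $u$. By a diagonal argument we may assume that $\rho^n_Q\to\rho_Q$ for every nonempty word $Q$. The limit ratios satisfy (2.6). From now on, $a_Q$ and $R_Q$ denote the centres and radii which they define. Set
$$K=\bigcap_{k\ge0}\ \bigcup_{|Q|=k}\overline B(a_Q,2R_Q),\qquad K_Q=K\cap B(a_Q,10R_Q),\qquad d=\operatorname{dist}(\cdot,K).$$
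By (2.7), $K_Q$ is a nonempty compact subset of $\overline B(a_Q,\frac54R_Q)$, and it is the disjoint union of the sets $K_{Qj}$. The set $K$ has zero Lebesgue measure, because $\sum_{|Q|=k}R_Q^2\le m^{k(1-2\beta_1)}$.

By (2.8), for $n\ge k$ the set of centres of the holes of $\Omega^n$ is at Hausdorff distance at most $2m^{-\beta_1k}$ from the set of its centres of generation $k$. The same holds for $K$ and the limit centres of generation $k$. Hence $d_n\to d$ uniformly. In particular, every compact subset of $\Omega\setminus K$ lies in $U^n$ for large $n$.

By (5.3), (6.3) and interior estimates, a subsequence of $u^n$ converges weakly in $H^1(\Omega)$, and locally uniformly in $\Omega\setminus K$, to a function $u$. This function satisfies $0\le u\le1$, $u-1\in H^1_0(\Omega)$, and
$$\Delta u=\lambda F(x,u),\qquad u\simeq\omega(d)\qquad\text{in }\Omega\setminus K.\tag{7.1}$$
We set $u=0$ on $K$. Then $u$ is continuous in $\Omega$, $\Sigma(u)=K$, and (4.1) holds.

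**Second step.** We estimate the gradient. By (7.1), (2.2) and (6.6), $|\Delta u|\le C\omega(d)/d^2$ in $\Omega\setminus K$. For $x\in B_4\setminus K$ we use, with $r=d(x)/2$, the interior estimate
$$|Du(x)|\le C\Big(r^{-1}\sup_{B(x,r)}|u|+r\sup_{B(x,r)}|\Delta u|\Big).$$
It gives
$$|Du|\le C\,\omega(d)/d\qquad\text{in }B_4\setminus K.\tag{7.2}$$

Suppose that $\psi\equiv1$, and let $x,y\in B_3$. If $|x-y|\le d(x)/2$, then (7.2) gives $|u(x)-u(y)|\le C|x-y|^\alpha$. Otherwise (7.1) gives $u(x)+u(y)\le C|x-y|^\alpha$. Since $u$ is of class $C^1$ in $\Omega\setminus K$, we conclude that $u\in C^{0,\alpha}_{\rm loc}(\Omega)$.

**Third step.** We prove that $F(x,u)\in L^1(\Omega)$. Let $\phi\in\mathcal D(\Omega)$. The function $(1-Z_\delta(u))\phi$ belongs to $H^1(\Omega)$ and has compact support in $\Omega\setminus K$. Using it as test function in (7.1) gives
$$\int_\Omega(1-Z_\delta(u))\,Du\,D\phi+\lambda\int_\Omega F(x,u)(1-Z_\delta(u))\,\phi+\frac1\delta\int_{\{\delta<u<2\delta\}}|Du|^2\phi=0.\tag{7.3}$$
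As $\delta\to0$, the first term tends to $\int_\Omega Du\,D\phi$.

Take $\phi\ge0$ with $\phi=1$ in $B_2$. The third term is nonnegative, so Fatou's lemma gives $F(x,u)\in L^1(B_2)$. Outside $B_2$, $u$ is bounded from below. By (2.2),
$$F(x,u)\in L^1(\Omega),\qquad u^{-\gamma}\in L^1(\Omega).\tag{7.4}$$

**Fourth step.** We prove that no measure is left on $K$. Set
$$E(\delta)=\frac1\delta\int_{\{\delta<u<2\delta\}}|Du|^2,$$
and take $\delta=\omega(r)$ with $r\le r_0$ and $r_0$ small. The set $\{\delta<u<2\delta\}$ then lies in $B_2$. On it $\omega(d)\simeq\omega(r)$, so $d\simeq r$. By (7.2) and (6.6), on this set
$$\frac{|Du|^2}\delta\le C\frac{\omega(r)}{r^2}=C\,\psi(r)^{\gamma+1}\omega(r)^{-\gamma}\le C\,\psi(r)^{\gamma+1}u^{-\gamma}.$$
Fubini's theorem and (7.4) give
$$\int_0^{r_0}E(\omega(r))\,\psi(r)^{-(\gamma+1)}\frac{dr}r\le C\int_0^{r_0}\Big(\int_{\{r/C\le d\le Cr\}}u^{-\gamma}\Big)\frac{dr}r\le C\int_\Omega u^{-\gamma}<+\infty.$$
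Since $J_\psi(0)=+\infty$, there is a sequence $\delta_i\to0$ with $E(\delta_i)\to0$.

We pass to the limit in (7.3) along this sequence, using (7.4) and dominated convergence. This gives (3.1). So $u$ is a solution of (1.1), and $\mu:=\Delta u=\lambda F(x,u)\,dx$ in the whole of $\Omega$.

**Fifth step.** We prove that the fluxes $\Phi_Q=\mu\big(B(a_Q,6R_Q)\big)$ satisfy
$$\Phi_Q\simeq\omega(R_Q).\tag{7.5}$$
Write $R=R_Q$. In $\overline B(a_Q,8R)$ we have $u\le C\omega(R)$, by (7.1) and (2.4). Formula (2.1), centred at $a_Q$ between the radii $6R$ and $8R$, gives the upper bound.

For the lower bound, take $x\in K_Q$ and let $A(t)$ be the mean of $u$ on $\partial B(x,t)$. On $\partial B(x,4R)$ we have $R\le d\le4R$, so $A(4R)\ge\omega(R)/C$. By (7.1) and (2.4), $A(\tau R)\le C\tau^{\alpha/2}\omega(R)$ for $0<\tau<1$.

Fix $\tau$, independent of $Q$ and $\lambda$, so small that $A(\tau R)\le\frac12A(4R)$. Since $B(x,4R)\subset B(a_Q,6R)$, formula (2.1) gives
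$$\frac{\omega(R)}{2C}\le A(4R)-A(\tau R)\le\frac{\log(4/\tau)}{2\pi}\,\Phi_Q .$$
This proves (7.5).

**Sixth step.** We construct $\sigma$. The discs $B(a_{Qj},6R_{Qj})$ are disjoint and contained in $B(a_Q,6R_Q)$. On the rest of this last disc, $d\simeq R_Q$. By (7.1), (6.6) and (7.5),
$$0\le\Phi_Q-\sum_j\Phi_{Qj}\le C\lambda R_Q^2\,\omega(R_Q)^{-\gamma}\le C\lambda\,\psi(R_Q)^{-(\gamma+1)}\,\Phi_Q .$$
Choose $\lambda_0\le\lambda_1$ so that the last coefficient is at most $\frac12$ when $\lambda\le\lambda_0$. This is possible because $\inf\psi>0$. By (2.3) and (2.6),
$$\psi(R_Q)^{-(\gamma+1)}\simeq J_\psi(R_{Qj})-J_\psi(R_Q).$$
Hence, for every $j$,
$$\frac{\Phi_Q}{\sum_i\Phi_{Qi}}\le\exp\Big(C\lambda\big(J_\psi(R_{Qj})-J_\psi(R_Q)\big)\Big).\tag{7.6}$$

Let $\sigma$ be the probability measure on $K$ defined by
$$\sigma(K_{Qj})=\sigma(K_Q)\,\frac{\Phi_{Qj}}{\sum_i\Phi_{Qi}}.$$
When one passes from $Q$ to $Qj$, the quotient $\sigma(K_Q)/\Phi_Q$ is multiplied by the left-hand side of (7.6). Multiplying along a word and using (7.5), we obtain
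$$\sigma(K_Q)\le C\,\omega(R_Q)\,e^{C\lambda J_\psi(R_Q)}.$$

Finally let $x\in K$ and $0<r\le1$. Let $Q$ be the longest word such that $x\in K_Q$ and $R_Q\ge r$. Then $r\le R_Q\le m^{\beta_2}r$ and $K\cap B(x,r)\subset K_Q$. Since $J_\psi$ is decreasing, (4.2) follows. ∎

**Remark 7.1.** One may take $\psi\equiv1$ and replace (6.4) by $q=0$. The first step then gives a continuous function $u\simeq d^\alpha$ which is harmonic in $\Omega\setminus K$, and thus subharmonic in $\Omega$. The fifth step uses nothing else, and gives $\Delta u(B(x,r))\simeq r^\alpha$ for $x\in K$ and $r\le1$. So for every $\alpha\in\,]0,1[$ there is a planar Ahlfors regular Cantor set of dimension $\alpha$ whose Green function is comparable to $d^\alpha$ near the set. This was obtained in [DJJ] for small $\alpha$.

## 8. Proof of Theorem 4.2 and of Corollary 4.3

**First step.** We reduce Theorem 4.2 i) to sets on which the means of $u$ decay at a uniform rate. Let $\nu=|\Delta u|$.

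Since $h(5r)\le Ch(r)$, Vitali's covering lemma shows that the set where $\limsup_{r\to0}\nu(B(x,r))/h(r)=+\infty$ is $\mathcal H^h$-negligible. The rest of $\Sigma(u)$ is a countable union of sets $E$ of the following kind. There exist an open set $\mathcal O'\Subset\mathcal O$ and numbers $M$ and $r_0\le1$ such that
$$B(x,r_0)\subset\mathcal O',\qquad\nu(B(x,r))\le Mh(r)\qquad\forall x\in E,\ \forall r\le r_0.$$
It suffices to prove that $\mathcal H^h(E)=0$ for such a set. In this step and the next, constants may depend on $M$.

By Green's formula and mollification, the mean $\bar u(x,r)$ of $u$ on $B(x,r)$ satisfies, for a.e. $r\le r_0$,
$$\partial_r\bar u(x,r)=\frac1{2r|B_r|}\int_{B(x,r)}\big(r^2-|y-x|^2\big)\,d(\Delta u)(y).$$
For $x\in E$ we have $\bar u(x,0^+)=0$. Integrating and using (2.4), we get
$$\bar u(x,r)\le C\int_0^rt^\alpha\varphi(t)\,\frac{dt}t\le\tfrac12\ell(r),\qquad\text{where }\ \ell(r)=C_1r^\alpha\varphi(r),\tag{8.1}$$
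for a suitable constant $C_1$.

**Second step.** We complete the proof of i). Let $P(r)$ be the largest number of disjoint balls of radius $r$ centred in $E$. By (8.1), $u\le\ell(r)$ on at least half of each of these balls. Thus
$$\big|\{y\in\mathcal O':u(y)\le\ell(r)\}\big|\ge\tfrac12P(r)\,|B_r|.\tag{8.2}$$

For every $\tau>0$ we have
$$\int_{\{r\le r_0:\ \ell(r)\ge\tau\}}\ell(r)^{-\gamma}\frac{dr}r\le C\tau^{-\gamma}.\tag{8.3}$$
Indeed, if this set is not empty, let $r'$ be its smallest element. Then (2.4) gives $\ell(r)\ge C^{-1}(r/r')^{\alpha/2}\tau$ for $r\ge r'$, and (8.3) follows.

Multiply (8.2) by $\ell(r)^{-\gamma}/r$, integrate in $r$, and use Fubini's theorem and (8.3) with $\tau=u(y)$. Since $N-\alpha\gamma=N-2+\alpha$, we obtain
$$\int_0^{r_0}P(r)\,h(r)\,\varphi(r)^{-(\gamma+1)}\frac{dr}r\le C\int_{\mathcal O'}u^{-\gamma}<+\infty.$$
As $J_\varphi(0)=+\infty$, this implies $\liminf_{r\to0}P(r)h(r)=0$. The set $E$ is covered by $P(r)$ balls of radius $2r$, so $\mathcal H^h(E)=0$.

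**Third step.** We prove ii) for problem (1.1). Assume that $J_\varphi(0)<+\infty$, and set
$$T(r)=\int_0^r\varphi(t)^{-(\gamma+1)}\frac{dt}t,\qquad\psi=\varphi\,T^{1/(\gamma+1)}.$$

For $r\le t$, a change of variable and (2.3) give
$$T(r)\le T(t)\le\big(C_\eta(t/r)^\eta\big)^{\gamma+1}T(r).$$
So $T$ and $\psi$ are slowly varying. Integrating only over $[r/2,r]$ in the definition of $T$ shows that $\inf\psi>0$. Moreover $\psi^{-(\gamma+1)}=rT'/T$, so that
$$J_\psi(r)=\log\frac{T(1)}{T(r)}\to+\infty\qquad\text{as }r\to0.$$

Theorem 4.1 therefore applies. If $\lambda\le\lambda_0$ and $C\lambda\le\frac1{2(\gamma+1)}$, with $C$ the constant of (4.2), that estimate gives
$$\sigma(B(x,r))\le C'\,r^\alpha\varphi(r)\,T(r)^{\frac1{2(\gamma+1)}}\qquad\forall x\in K,\ 0<r\le1.\tag{8.4}$$
Any ball of radius $r$ which meets $K$ lies in a ball of radius $2r$ centred in $K$. Since $\sigma(K)=1$ and $T(r)\to0$ as $r\to 0$, (8.4) implies that $\mathcal H^h(K)=+\infty$ for $h(r)=r^\alpha\varphi(r)$.

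**Fourth step.** We prove ii) for equation (1.2). Apply the third step with $\Omega$ the unit disc and $F=s^{-\gamma}$, and set
$$U(x_1,\dots,x_N)=\lambda^{-\frac1{\gamma+1}}\,u(x_1,x_2).\tag{8.5}$$
Then $U$ is a continuous finite energy solution of (1.2) in the unit ball of $\mathbb R^N$. Its rupture set contains $K\times[-t,t]^{N-2}$ for some $t>0$.

By (8.4), the product of $\sigma$ with the Lebesgue measure on $[-t,t]^{N-2}$ gives mass $o(h(r))$ to balls of radius $r$, uniformly as $r\to0$. Hence $\mathcal H^h(\Sigma(U))=+\infty$. This completes the proof of Theorem 4.2.

**Fifth step.** We prove Corollary 4.3. Theorem 4.2 ii) with $\varphi=1+\log^+\frac1r$ gives a solution whose rupture set has dimension at least $N-2+\alpha$. Theorem 4.2 i) with $\varphi\equiv1$ gives the opposite inequality. This proves i).

For ii), apply Theorem 4.1 in the unit disc with $F=s^{-\gamma}$ and $\psi\equiv1$. Then $u\in C^{0,\alpha}_{\rm loc}$, and (4.2) reads $\sigma(B(x,r))\le Cr^{\alpha-C\lambda}$ with $C$ independent of $\lambda$. Take $\lambda\le\lambda_0$ with $C\lambda\le\alpha-\theta$, and define $U$ by (8.5). The product measure of the fourth step shows that $\Sigma(U)$ has dimension at least $N-2+\theta$. ∎
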